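\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\con}{/}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\title{Ordinary flats in orientable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that every simple orientable matroid of rank at least $k+18\ln k$ has a rank-$k$ flat that is the direct sum of a point and a rank-$(k-1)$ flat. This proves the conjectured extension of Hansen's theorem to oriented matroids up to an additive logarithmic term. The best previous bound on the rank was $3(k-1)$.
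\end{abstract}
\maketitle

\section{Introduction}

A flat $F$ of a simple matroid $M$ is \emph{ordinary} if $M|F$ has a coloop. The ordinary lines are those with two points, so the Sylvester--Gallai theorem states that every simple real-representable matroid of rank $3$ has an ordinary line. Motzkin~[\ref{motzkin}] proved the analogue for planes in rank $4$. Hansen~[\ref{hansen}] then proved that every simple real-representable matroid of rank at least $3$ has an ordinary hyperplane.

The Sylvester--Gallai theorem holds for pseudolines, and therefore for orientable matroids. Hansen's theorem is conjectured to extend in the same way; see Section~6.5 of~[\ref{om}] and the introduction of~[\ref{gk}]. Since flats of orientable matroids are orientable, the conjecture can be stated as follows.

\begin{conjecture}\label{conj}
Let $k\ge2$ be an integer. Every simple orientable matroid of rank at least $k+1$ has an ordinary rank-$k$ flat.
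\end{conjecture}

A circuit of rank $k$ shows that $k+1$ would be best possible. To our knowledge, the strongest general result is due to Geelen and Kroeker~[\ref{gk}], who proved that rank $3(k-1)$ suffices. We reduce the leading constant from $3$ to the conjectured value of $1$.

\begin{theorem}\label{main}
Let $k\ge2$ be an integer. Every simple orientable matroid of rank at least $k+18\ln k$ has an ordinary rank-$k$ flat.
\end{theorem}

Thus the least rank that forces an ordinary rank-$k$ flat is $k+O(\log k)$. In terms of corank, a simple orientable matroid of rank $r\ge2$ has an ordinary flat of corank at most $18\ln r$, where the previous bound was about $2r/3$; see Theorem~\ref{corank}. Conjecture~\ref{conj} asks for corank $1$, and we do not prove that.

\vskip 5pt

\noindent{\bf Random flags.}
Hansen's proof relies on an extremal choice of hyperplane, and choices of this kind need not be available in a non-Euclidean oriented matroid (see Chapter~10 of~[\ref{om}]). We use averaging instead. Starting from a point $x$, we contract other elements one at a time, and follow the parallel class of $x$. If this class grows in only $t$ of the steps, then leaving out those $t$ elements gives a flat of corank $t$ in which $x$ is a coloop. We choose the contractions by means of a uniformly random maximal chain of flats. The main work is to show that, when the current rank is $\rho+1$, the class grows with probability at most $18/\rho$.

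This estimate uses orientability only through Melchior's inequality~[\ref{melchior}] for minors of rank $3$. The idea of summing inequalities for short intervals over all flags of a lattice comes from the work of Kalai~[\ref{kalai}] and of Meisinger, Kleinschmidt and Kalai~[\ref{mkk}] on faces and quotients of polytopes.

\vskip 5pt

\noindent{\bf Other classes.}
The bound of Geelen and Kroeker is a case of a general theorem: if every simple matroid of rank at least $C$ in a minor-closed class has a two-point line, then rank $C(k-1)$ forces an ordinary rank-$k$ flat. Our argument also applies to other minor-closed classes, under a different hypothesis that concerns only their members of rank $3$.

\begin{theorem}\label{general}
Let $K\ge2$, and let $\cM$ be a minor-closed class of matroids that contains no projective plane. Suppose that, in each simple rank-$3$ member of $\cM$, the average number of points on a line is at most $K$. Then each simple matroid in $\cM$ of rank $r\ge2$ has an ordinary flat of corank at most $400K^3(1+\ln r)$.
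\end{theorem}

For example, this applies to any minor-closed class that omits a rank-$2$ uniform matroid and all projective planes. The condition on projective planes cannot simply be dropped, as a projective geometry has no ordinary flat of rank greater than $1$. We prove Theorem~\ref{general} in Section~\ref{s:other}.

\vskip 5pt

Our terminology follows Oxley~[\ref{oxley}], and all matroids are finite. We write $|M|$ for the number of elements of $M$, and $\si(M)$ for its simplification. The \emph{corank} of a flat $F$ is $r(M)-r_M(F)$. For a random variable $g$ and an event $\cD$, we write $\bE[g;\cD]$ for the expectation of the product of $g$ with the indicator of $\cD$.

\section{Planes}

For a simple rank-$3$ matroid $N$, let $\ell(N)$ be the number of lines of $N$, and let $\iota(N)$ be the sum of their sizes. Note that $\iota(N)\ge2\ell(N)$. If $N$ is disconnected, then it is the direct sum of a line and a coloop, and so $\ell(N)=|N|$. We need $\ell(N)$ to be substantially larger than $|N|$ in the connected case. For a real number $\lambda\ge1$, call a matroid \emph{$\lambda$-tame} if each of its simple connected rank-$3$ minors $N$ satisfies
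\[
\iota(N)-2\ell(N)\le2\lambda\big(\ell(N)-|N|\big).
\]
This property passes to minors. In this section we show that it holds for orientable matroids with $\lambda=2$.

\begin{lemma}\label{longline}
If a simple connected rank-$3$ matroid $N$ has a line with $h$ points, then $\ell(N)\ge2h$.
\end{lemma}
\begin{proof}
Let $L$ be such a line. As $N$ has no coloop, there are two points outside $L$. Each is joined to the points of $L$ by $h$ distinct lines, and at most one line is obtained from both. Together with $L$, this gives at least $2h$ lines.
\end{proof}

The next lemma combines Melchior's inequality with a count of pairs of points, as Kelly and Moser~[\ref{km}] did to bound the number of lines of a real configuration.

\begin{lemma}\label{planes}
Every orientable matroid is $2$-tame.
\end{lemma}
\begin{proof}
Minors of orientable matroids are orientable, so it suffices to consider a simple connected orientable matroid $N$ of rank $3$. Let $n=|N|$, $\ell=\ell(N)$ and $\iota=\iota(N)$.

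By the theorem of Folkman and Lawrence~[\ref{fl}], there is an arrangement of $n$ pseudolines in the real projective plane, not all concurrent, whose pseudolines and vertices correspond to the points and lines of $N$, with incidence preserved. It has $\ell$ vertices and $\iota$ edges, and each of its $f$ faces has at least three sides. From $\ell-\iota+f=1$ and $3f\le2\iota$ we obtain Melchior's inequality
\begin{equation}\label{mel}
\iota\le3\ell-3.
\end{equation}

We next show that $3\ell\ge4n-3$. Let $h$ be the size of a largest line. For $2\le m\le h$ we have $m(m-1)-2=(m-2)(m+1)\le(m-2)(h+1)$. Summing this over the sizes $m$ of the lines and using~(\ref{mel}) gives
\[
n(n-1)-2\ell\le(h+1)(\iota-2\ell)\le(h+1)(\ell-3),
\]
and so $(n-3)(n+2)\le(h+3)(\ell-3)$. Suppose that $3\ell\le4n-4$. Then $h\le(2n-2)/3$ by Lemma~\ref{longline}. Since $\ell\ge3$, it follows that
\[
9(n-3)(n+2)\le(2n+7)(4n-13).
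\]
This simplifies to $n^2-11n+37\le0$, which has no real solution.

Therefore $3\ell\ge4n-3$, and~(\ref{mel}) gives $\iota-2\ell\le\ell-3\le4(\ell-n)$.
\end{proof}

\section{Flags}

Throughout this section, $M$ is a simple matroid of rank $r\ge2$. A \emph{flag} of $M$ is a chain $\Phi=(F_0,\dotsc,F_r)$ in which $F_i$ is a flat of rank $i$. All probabilities and expectations refer to a uniformly random flag.

For $1\le i\le r-1$, let $m_i=m_i(\Phi)$ be the number of flats strictly between $F_{i-1}$ and $F_{i+1}$. We have $m_i\ge2$, and each element of $F_{i+1}-F_{i-1}$ lies in exactly one of these flats. Define
\[
g_i=g_i(\Phi)=1-\frac{2}{m_i}\qquad\text{and}\qquad y_i=y_i(M)=\bE[g_i].
\]
Note that $g_i=0$ if $m_i=2$, while $\tfrac13\le g_i<1$ otherwise. Hence
\begin{equation}\label{prob}
\bP(m_i\ge3)\le3y_i.
\end{equation}
Given $F_0,\dotsc,F_{i-1}$, the rest of $\Phi$ corresponds to a uniformly random flag of $\si(M\con F_{i-1})$, which has rank $r-i+1$. It follows that
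\begin{equation}\label{shift}
y_i(M)=\bE\big[y_1(\si(M\con F_{i-1}))\big].
\end{equation}

We begin by relating these quantities to ordinary flats.

\begin{lemma}\label{slide}
The matroid $M$ has an ordinary flat of corank at most $\sum_{i=1}^{r-1}\bP(m_i\ge3)$.
\end{lemma}
\begin{proof}
For each pair of nested flats whose ranks differ by two, fix a permutation without fixed points of the flats strictly between them. For $1\le i\le r-1$, let $\sigma_i$ be the map on flags that replaces the rank-$i$ flat by its image under the permutation belonging to the flats of ranks $i-1$ and $i+1$. Each $\sigma_i$ is a bijection on the set of flags.

Given a flag $\Phi=(F_0,\dotsc,F_r)$, put $\Phi_1=\Phi$ and $\Phi_{i+1}=\sigma_i(\Phi_i)$, and let
\[
T=\{i\in\{1,\dotsc,r-1\}:m_i(\Phi_i)\ge3\}.
\]
If $\Phi$ is uniformly random, then so is each $\Phi_i$. We can therefore fix $\Phi$ so that $|T|\le\sum_{i=1}^{r-1}\bP(m_i\ge3)$.

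As $\sigma_i$ changes only the rank-$i$ flat, there are flats $Z_0,\dotsc,Z_{r-1}$ such that
\[
\Phi_i=(Z_0,\dotsc,Z_{i-1},F_i,\dotsc,F_r)
\]
for each $i$. For $1\le i\le r-1$, the flats $Z_i$ and $F_i$ are distinct and lie strictly between $Z_{i-1}$ and $F_{i+1}$, so $Z_i\cap F_i=Z_{i-1}$. Let $F_1=\{x\}$. Since $x$ lies in every $F_i$ with $i\ge1$, and $Z_0=\varnothing$, it follows inductively that $x$ lies in no $Z_i$. Choose $z_i\in Z_i-Z_{i-1}$ for $1\le i\le r-1$. Then $B=\{x,z_1,\dotsc,z_{r-1}\}$ is a basis, and
\[
Z_i=\cl(\{z_1,\dotsc,z_i\})\qquad\text{and}\qquad F_{i+1}=\cl(\{x,z_1,\dotsc,z_i\})
\]
for $0\le i\le r-1$.

Let $J=\{z_i:i\notin T\}$ and $G=\cl(J\cup\{x\})$, so $G$ has corank $|T|$. We show that $x$ is a coloop of $M|G$. If it is not, then some $e\in G-\{x\}$ lies outside $\cl(J)$. The fundamental circuit $C$ of $e$ with respect to $B$ is contained in $J\cup\{x,e\}$ and contains $x$. Since $M$ is simple, $C$ also contains some $z_i$; choose $i$ as large as possible. Then $i\notin T$ and $e\in F_{i+1}$. We have $e\notin F_i$ because $z_i\in C$, and $e\notin Z_i$ because $x\in C$. Thus $F_i$, $Z_i$ and $\cl(Z_{i-1}\cup\{e\})$ are three distinct flats strictly between $Z_{i-1}$ and $F_{i+1}$. This gives $i\in T$, a contradiction.
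\end{proof}

For $1\le i\le r-2$, let $N_i=\si((M|F_{i+2})\con F_{i-1})$. This is a simple rank-$3$ minor of $M$. Let $\cD_i$ be the set of flags for which $N_i$ is connected. The next lemma shows that connected minors force $y_i$ to increase.

\begin{lemma}\label{gain}
If $M$ is $\lambda$-tame and $1\le i\le r-2$, then
\[
\bE[g_i;\cD_i]\le\lambda(y_{i+1}-y_i).
\]
In particular, $y_1\le y_2\le\dotsb\le y_{r-1}$.
\end{lemma}
\begin{proof}
Condition on all flats of the flag other than $F_i$ and $F_{i+1}$. This determines $N_i$; let $n=|N_i|$, $\ell=\ell(N_i)$ and $\iota=\iota(N_i)$. The pair $(F_i,F_{i+1})$ now corresponds to a uniformly random choice among the $\iota$ incident pairs $(p,L)$ of a point and a line of $N_i$. Moreover, $m_i$ is the size of $L$, and $m_{i+1}$ is the number of lines through $p$. The conditional expectations of $1/m_i$ and $1/m_{i+1}$ are thus $\ell/\iota$ and $n/\iota$. Hence those of $g_i$ and $g_{i+1}-g_i$ are
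\[
\frac{\iota-2\ell}{\iota}\qquad\text{and}\qquad\frac{2(\ell-n)}{\iota}
\]
respectively. If $N_i$ is disconnected, then the second of these is zero. If $N_i$ is connected, then the first is at most $\lambda$ times the second. Taking expectations gives the lemma.
\end{proof}

We now prove the inequality behind both of our theorems. Roughly, it says that if $y_i$ stays close to $y_1$ for $w$ steps, then $y_1$ is $O(1/w)$. The reason is that, when no connected minor intervenes, a line with three or more points can be moved up the flag. This produces $w$ events of about the same weight, whose total weight is at most $1$.

\begin{lemma}\label{window}
If $M$ is $\lambda$-tame and $1\le w\le r-1$, then
\[
\sum_{i=1}^{w}\big((\lambda+1)y_1-\lambda y_i\big)\le1.
\]
\end{lemma}
\begin{proof}
For $1\le i\le r$, let $\cX_i$ be the set of flags with $|F_i-F_{i-1}|=1$, and let $s_i=\bP(\cX_i)$. For $1\le i\le r-1$, let $a_i=\bE[g_i;\cX_i]$. As $M$ is simple, every flag is in $\cX_1$, so $s_1=1$ and $a_1=y_1$.

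\begin{claim}\label{upper}
$a_i\le s_i-s_{i+1}$ for $1\le i\le r-1$.
\end{claim}
\begin{subproof}
Consider a flag in $\cX_{i+1}$, with $F_{i+1}=F_i\cup\{x\}$. The only flats strictly between $F_{i-1}$ and $F_{i+1}$ are $F_i$ and $F_{i-1}\cup\{x\}$. Replacing the former by the latter gives a flag in $\cX_i$ with $m_i=2$, and this map is injective. So the flags in $\cX_i$ with $m_i\ge3$ have total probability at most $s_i-s_{i+1}$. They are the only flags that contribute to $a_i$, and each has $g_i<1$.
\end{subproof}

\begin{claim}\label{lower}
$a_{i+1}\ge a_i-\lambda(y_{i+1}-y_i)$ for $1\le i\le r-2$.
\end{claim}
\begin{subproof}
Let $\Phi\in\cX_i-\cD_i$ satisfy $m_i(\Phi)\ge3$, and write $F_i=F_{i-1}\cup\{x\}$. The matroid $N_i$ is the direct sum of a line and a coloop. The flat $F_{i+1}$ corresponds to a line of $N_i$ with at least three points, which must be the line in this direct sum. The coloop therefore corresponds to the set $Q=F_{i+2}-F_{i+1}$. It follows that
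\[
F_i'=F_{i-1}\cup Q\qquad\text{and}\qquad F_{i+1}'=F_i\cup Q
\]
are flats of $M$, of ranks $i$ and $i+1$. Let $\Phi'$ be the flag obtained from $\Phi$ by replacing $F_i$ and $F_{i+1}$ with $F_i'$ and $F_{i+1}'$.

Since $F_{i+1}'-F_i'=\{x\}$, we have $\Phi'\in\cX_{i+1}$. The flats strictly between $F_i'$ and $F_{i+2}$ correspond to the lines of $N_i$ through its coloop, so $m_{i+1}(\Phi')=m_i(\Phi)$. Finally, $\Phi'$ determines $Q=F_i'-F_{i-1}$, and hence determines $F_i=F_{i+1}'-Q$ and $F_{i+1}=F_{i+2}-Q$. Thus $\Phi\mapsto\Phi'$ is injective. As flags with $m_i=2$ have $g_i=0$, we conclude that
\[
a_{i+1}\ge\bE[g_i;\cX_i-\cD_i]\ge a_i-\bE[g_i;\cD_i].
\]
The claim now follows from Lemma~\ref{gain}.
\end{subproof}

Applying~\ref{lower} repeatedly gives $a_i\ge y_1-\lambda(y_i-y_1)$ for $1\le i\le r-1$. By~\ref{upper}, we also have $a_1+\dotsb+a_w\le s_1-s_{w+1}\le1$. Together, these give the lemma.
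\end{proof}

\section{The Orientable Case}

We first use Lemma~\ref{window} to bound the $y_i$ by induction on the rank.

\begin{lemma}\label{decay}
If $M$ is a simple orientable matroid of rank $r\ge2$, then $y_i(M)\le6/(r-i)$ for $1\le i\le r-1$.
\end{lemma}
\begin{proof}
For $i\ge2$, the bound follows from~(\ref{shift}) and the inductive hypothesis. It remains to show that $y_1\le6/\rho$, where $\rho=r-1$. Since $y_1<1$, we may assume that $\rho\ge7$.

Let $w=\ceil{\rho/4}$ and $\alpha=w/\rho$, so $\tfrac14\le\alpha\le\tfrac25$. The function $18t+12\ln(1-t)$ is concave, and its values at $t=\tfrac14$ and $t=\tfrac25$ both exceed $1.04$. Therefore $1-12\ln(1-\alpha)\le18\alpha$. We also have
\[
\sum_{j=0}^{w-1}\frac{1}{\rho-j}\le\int_{\rho-w}^{\rho}\frac{dt}{t}=-\ln(1-\alpha).
\]
By Lemma~\ref{planes}, we can apply Lemma~\ref{window} with $\lambda=2$, which gives
\begin{align*}
(3w-2)y_1&\le1+2\sum_{i=2}^{w}y_i\le1+12\sum_{j=1}^{w-1}\frac{1}{\rho-j}\\
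&\le1-12\ln(1-\alpha)-\frac{12}{\rho}\\
&\le18\alpha-\frac{12}{\rho}=(3w-2)\cdot\frac{6}{\rho}.
\end{align*}
Hence $y_1\le6/\rho$.
\end{proof}

\begin{theorem}\label{corank}
Every simple orientable matroid of rank $r\ge2$ has an ordinary flat of corank at most $18\ln r$. If $r\ge18$, then it has one of corank at most $18+18\ln(r/18)$.
\end{theorem}
\begin{proof}
If $r<18$, then $r-1\le18\ln r$, and any point is a suitable flat. Suppose that $r\ge18$. By~(\ref{prob}) and Lemma~\ref{decay}, we have $\bP(m_i\ge3)\le18/(r-i)$ for each $i$. Lemma~\ref{slide} now gives an ordinary flat of corank at most
\[
\sum_{j=1}^{r-1}\min\left(1,\frac{18}{j}\right)\le18+18\ln\frac{r}{18}\le18\ln r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $k\le5$, then $3(k-1)\le k+18\ln k$, and the bound of Geelen and Kroeker stated in the introduction applies. So suppose that $k\ge6$. By passing to a flat, we may assume that our matroid $M$ has rank exactly $r=k+\ceil{18\ln k}$; note that $r\ge18$.

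The function $(18/e-1)t-18\ln t-1$ is positive at $t=6$ and increasing for $t\ge6$. Therefore $r\le18k/e$, which is to say that $18+18\ln(r/18)\le18\ln k$. By Theorem~\ref{corank}, the matroid $M$ has an ordinary flat $G$ of rank at least $k$. Let $x$ be a coloop of $M|G$. The union of $\{x\}$ with any rank-$(k-1)$ flat of $M|(G-\{x\})$ is an ordinary rank-$k$ flat of $M$.
\end{proof}

\section{Other Classes}\label{s:other}

Theorem~\ref{general} follows from two lemmas. The first is a version of Theorem~\ref{corank} for arbitrary $\lambda$.

\begin{lemma}\label{tame}
Every simple $\lambda$-tame matroid of rank $r\ge2$ has an ordinary flat of corank at most $(12\lambda+6)(1+\ln r)$.
\end{lemma}
\begin{proof}
Let $c=4\lambda+2$. By~(\ref{prob}) and Lemma~\ref{slide}, it suffices to prove that $y_i\le c/(r-i)$ for $1\le i\le r-1$. We use induction on $r$. The cases with $i\ge2$ again follow from~(\ref{shift}), so we need only show that $y_1\le c/\rho$, where $\rho=r-1$. We may assume that $\rho>c$.

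Let $w=\ceil{\rho/(2\lambda+2)}$. Then $2\le w\le\rho$, and $\rho-w+1\ge\rho(2\lambda+1)/(2\lambda+2)$. It follows that $y_w\le c/(\rho-w+1)\le2(2\lambda+2)/\rho$. Lemma~\ref{gain} gives $y_i\le y_w$ for $i\le w$, so Lemma~\ref{window} implies that
\[
(\lambda+1)y_1\le\frac1w+\lambda y_w\le\frac{(2\lambda+2)(1+2\lambda)}{\rho}=(\lambda+1)\cdot\frac{c}{\rho}.\qedhere
\]
\end{proof}

The second lemma uses the theorem of de Bruijn and Erd\H{o}s~[\ref{dbe}] that a simple rank-$3$ matroid $N$ satisfies $\ell(N)\ge|N|$, with equality only if $N$ is disconnected or is a projective plane.

\begin{lemma}\label{average}
If $K$ and $\cM$ are as in Theorem~\ref{general}, then every matroid in $\cM$ is $33K^3$-tame.
\end{lemma}
\begin{proof}
Let $N\in\cM$ be simple, connected and of rank $3$, and let $n=|N|$, $\ell=\ell(N)$ and $\iota=\iota(N)$. By hypothesis $\iota\le K\ell$, so it is enough to show that $\ell\le65K^2(\ell-n)$.

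If $n<64K^2$, then this follows from the inequality $\ell\ge n+1$. It is also clear if $\ell>2n$. Suppose, then, that $n\ge64K^2$ and $\ell\le2n$. Since $\iota\le2Kn$, there are distinct points $p$ and $q$ that each lie on at most $4K$ lines. A point outside $\cl(\{p,q\})$ is determined by the lines joining it to $p$ and to $q$, so there are at most $16K^2\le n/4$ such points. Thus $N$ has a line with at least $3n/4$ points. Lemma~\ref{longline} gives $\ell\ge3n/2$, and so $\ell\le3(\ell-n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Apply Lemmas~\ref{average} and~\ref{tame}, and note that $12\cdot33K^3+6\le400K^3$ for $K\ge2$.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{om}
A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, G. M. Ziegler,
Oriented Matroids, second edition,
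\emph{Cambridge University Press} (1999).

\item\label{dbe}
N. G. de Bruijn, P. Erd\H{o}s,
On a combinatorial problem,
\emph{Indag. Math.} 10 (1948), 421--423.

\item\label{fl}
J. Folkman, J. Lawrence,
Oriented matroids,
\emph{J. Combin. Theory Ser. B} 25 (1978), 199--236.

\item\label{gk}
J. Geelen, M. E. Kroeker,
A Sylvester--Gallai-type theorem for complex-representable matroids.
arXiv:2212.03307

\item\label{hansen}
S. Hansen,
A generalization of a theorem of Sylvester on the lines determined by a finite point set,
\emph{Math. Scand.} 16 (1965), 175--180.

\item\label{kalai}
G. Kalai,
On low-dimensional faces that high-dimensional polytopes must have,
\emph{Combinatorica} 10 (1990), 271--280.

\item\label{km}
L. M. Kelly, W. O. J. Moser,
On the number of ordinary lines determined by $n$ points,
\emph{Canad. J. Math.} 10 (1958), 210--219.

\item\label{mkk}
G. Meisinger, P. Kleinschmidt, G. Kalai,
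Three theorems, with computer-aided proofs, on three-dimensional faces and quotients of polytopes,
\emph{Discrete Comput. Geom.} 24 (2000), 413--420.

\item\label{melchior}
E. Melchior,
\"Uber Vielseite der projektiven Ebene,
\emph{Deutsche Math.} 5 (1941), 461--475.

\item\label{motzkin}
T. Motzkin,
The lines and planes connecting the points of a finite set,
\emph{Trans. Amer. Math. Soc.} 70 (1951), 451--464.

\item\label{oxley}
J. G. Oxley,
Matroid Theory, second edition,
\emph{Oxford University Press} (2011).
\end{list}

\end{document}
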